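\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Cp}{{\mathbb C}_+}
\newcommand{\E}{{\mathbb E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\al}{\alpha}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Second moments for $q$-weighted paths]{A second moment derivation of the arctic curve\\ for $q$-weighted paths with arbitrary starting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Di Francesco and Guitter for the arctic curve of area-weighted non-intersecting lattice paths with arbitrary starting points. The north steps at each height are encoded in a polynomial. One determinant identity gives the mean and the variance of the ratio of two consecutive polynomials, and the variance is small. The resulting evolution equation is solved by characteristics and yields all portions of the arctic curve at once. A complementary argument shows that the extreme paths converge to the left and right parts of the curve.
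\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A large random family of non-intersecting lattice paths typically splits its domain into frozen regions, where the paths are packed or absent, and a liquid region, where they fluctuate. The boundary of the liquid region is the \emph{arctic curve}. In the equivalent language of rhombus tilings, the phenomenon is governed by a variational principle \cite{CKP} and by the complex Burgers equation \cite{KO}. For uniformly weighted paths with prescribed starting points on a line, the curve was computed from the correlation kernel by Petrov \cite{Pe} and by Duse and Metcalfe \cite{DM1,DM2}. It was recovered in \cite{DFG1,DR} by the tangent method of Colomo and Sportiello \cite{CS}.
\medskip

In \cite{DFG2}, Di Francesco and Guitter added a weight $q$ per unit area and found the arctic curve for a general piecewise differentiable distribution of starting points. Their derivation rests on the tangency assumption of the method. It uses one saddle point computation for the right part of the curve and another for the left part, and refers to \cite{DR} for the remaining portions. The correlation kernel is known for $q\neq 1$ \cite{Pe}, but its form has hindered a direct asymptotic analysis (see the introduction of \cite{PT}).

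The closest rigorous work that we know is that of Gorin and Huang \cite{GH}. They obtain the arctic curve, as well as the Gaussian fluctuations, for a larger family of weights on polygonal domains, that is, when the starting points form finitely many packed blocks. They follow the configuration one step at a time and control each step by the asymptotic analysis of a dynamical loop equation. We borrow their plan of deriving a Burgers equation from a single step and solving it by characteristics. Our observation is that the present model needs no loop equation: for the ratio of the polynomials attached to two consecutive heights, \emph{the first two moments are explicit, and they suffice}. The proof involves no contour integral, saddle point or variational principle. It treats all starting points and both cases $q>1$ and $q<1$ together.
\medskip

Let us fix the setting. For each $n$ we are given integers $0=a_0<a_1<\dots<a_n$. The path $\mathcal P_i$, $0\le i\le n$, goes from $(a_i,0)$ to $(0,i)$ by west and north unit steps, and distinct paths share no vertex. A north step at abscissa $j$ has weight $q^j$, and the probability of a configuration is proportional to the product of these weights. We let $n\to\infty$ with
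\[
q=\qq^{1/n},\qquad a_{\lfloor nu\rfloor}/n\to\al(u)\quad (0\le u\le1),
\]
where $\qq>0$ is fixed and $\qq\neq1$. No regularity of $\al$ is required. We only discard the case where $\al(u)-u$ is constant on $]0,1[$, in which the starting points form a single block and the curve below collapses to a point.

For $j\in\Z$ and $0\le m\le n$, let $nH_n(j/n,m/n)$ be the number of paths that first reach height $m$ at an abscissa larger than $j$. We interpolate $H_n$ bilinearly on $\R\times[0,1]$. For a limit $H(X,Y)$ of these height functions,
\[
p_N=-\partial_XH,\qquad p_W=-\partial_YH,\qquad p_\emptyset=1-p_N-p_W
\]
are the densities of north steps, west steps and unvisited vertices, the paths being prolonged westwards beyond their endpoints. A point is \emph{frozen} if one of the three densities equals $1$. The \emph{liquid region} $\LL$ is the set of points of the strip $0<Y<1$ near which $H$ is smooth and all three densities are positive. The arctic curve is $\partial\LL$.

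The curve is expressed through the function
\begin{equation}\label{eq:x}
x(t)=\qq^{\textstyle -t\int_0^1\frac{du}{t-\qq^{\al(u)}}},
\end{equation}
analytic off the segment $I$ with ends $1$ and $\qq^{\al(1)}$. On $I$ we write $x(t)$ for $x(t+\ii0)$. Let $N(X)$ be the measure of $\{u:\al(u)\le X\}$, so that $N'\in[0,1]$ is the density of starting points. We call $t\in\R\cup\{\infty\}$
\begin{itemize}
\item \emph{admissible} if $t\notin I$, or if $t=\qq^X$ and $N$ is affine with slope $0$ or $1$ immediately to the left and immediately to the right of $X$;
\item \emph{ordinary} if $t=\qq^X$ and $N$ has one-sided derivatives at $X$, at least one of which lies in $]0,1[$;
\item \emph{exceptional} otherwise.
\end{itemize}
The admissible ranges are those of \cite{DFG2}. The two half-lines of $\R\setminus I$ give the right and left parts of the curve, while gaps and fully filled intervals of starting points give the additional portions. There is no exceptional value when $\al$ consists of finitely many differentiable pieces, possibly separated by jumps, each having either $\al'\equiv1$ or $1<\al'<\infty$, ends included.

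\begin{thm}\label{thm:main}
The function $H_n$ converges uniformly, in probability, to a deterministic limit $H$, and almost every point outside $\LL$ is frozen. Moreover:
\begin{enumerate}
\item[(i)] For every admissible $t$, the arctic curve contains the point $(X(t),Y(t))$ given by
\begin{equation}\label{eq:arctic}
\qq^{X(t)}=\frac{t^2x'(t)}{t\,x'(t)+x(t)(1-x(t))},\qquad
\qq^{Y(t)}=\frac{t\,x'(t)+1-x(t)}{t\,x'(t)+x(t)(1-x(t))},
\end{equation}
read by continuity at $t=\infty$ and at the isolated points where $x(t)\in\{1,\infty\}$.
\item[(ii)] If no value is exceptional, the arctic curve has no other point with $Y>0$. In general, any other such point satisfies
\begin{equation}\label{eq:tangent}
t\,x(t)\,\qq^Y+(1-x(t))\,\qq^X=t
\end{equation}
for some exceptional $t$. For $x(t)=\infty$ this equation means $\qq^X=t\,\qq^Y$.
\item[(iii)] Let $t\in\R\setminus I$. If $t$ lies on the side of $\qq^{\al(1)}$ (respectively of $1$), the rightmost (respectively leftmost) north step arriving at height $\lfloor nY(t)\rfloor$ has abscissa $nX(t)+o(n)$ in probability.
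\end{enumerate}
\end{thm}

Statements (i) and (ii) are Theorem 1.1 of \cite{DFG2} in precise form. The proviso in (ii) cannot be removed, even for polynomial $\al$ (Section~\ref{sec:exceptional}). Statement (iii) is a complement which confirms the description of the left and right parts by outermost paths used in the tangent method.

In Section~\ref{sec:rows} we rewrite the paths as interlacing rows and prove the determinant identity. Section~\ref{sec:scaling} deduces the evolution equation and expresses the three densities through its solution. Section~\ref{sec:arctic} solves the equation and completes the proof of (i) and (ii). Statement (iii), which is not used elsewhere, is proved in Section~\ref{sec:outer}. Section~\ref{sec:examples} gives two examples and Section~\ref{sec:conclusion} some final comments.

\section{Interlacing rows for $q$-weighted paths}
\label{sec:rows}

\subsection{Row formulation}
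Let $a_i^{(m)}$, $m\le i\le n$, be the abscissa at which $\mathcal P_i$ first reaches height $m$, so that $a^{(0)}_i=a_i$. The paths are non-intersecting exactly when
\begin{equation}\label{eq:interlace}
a_{i-1}^{(m-1)}<a_i^{(m)}\le a_i^{(m-1)}\qquad(1\le m\le i\le n).
\end{equation}
We call \emph{row $m$} the list of the numbers $q^{a_i^{(m)}}$, and write $\Pi_m(z)$ for the monic polynomial with these roots. The weight of a configuration is the product of all the entries of rows $1,\dots,n$. When two consecutive rows are considered, we set $k=n+1-m$, denote row $m$ by $v=(v_1,\dots,v_k)$ and row $m-1$ by $w=(w_0,\dots,w_k)$, and abbreviate \eqref{eq:interlace} as $v\prec w$.

\subsection{Summing over a row}
Put
\[
[j]=1-q^{-j},\qquad D_zf(z)=\frac{f(z)-f(z/q)}{z},\qquad A_{e_1,e_2,\dots}(y_1,y_2,\dots)=\det\big(y_i^{e_j}\big).
\]
For $r\ge0$, variables $\mathbf z=(z_1,\dots,z_r)$ and integers $e_1,\dots,e_{k+r}\neq-1$, we claim that
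\begin{equation}\label{eq:sum}
\sum_{v\prec w}v_1\cdots v_k\,A_{e_1,\dots,e_{k+r}}(v,\mathbf z)
=\frac{D_{z_1}\cdots D_{z_r}\,A_{0,e_1+1,\dots,e_{k+r}+1}(w,\mathbf z)}{[e_1+1]\cdots[e_{k+r}+1]}.
\end{equation}
Indeed, the $v_i$ range independently, so the sum may be performed line by line in the determinant. The entries of the column with exponent $e$ become
\[
\sum_{v_i}v_i^{e+1}=\frac{w_i^{e+1}-w_{i-1}^{e+1}}{[e+1]}\qquad\text{and}\qquad z_l^{e}=\frac{D_{z_l}z_l^{e+1}}{[e+1]}.
\]
On the right of \eqref{eq:sum}, subtract the line of $w_{i-1}$ from that of $w_i$ for $i=k,\dots,1$, and apply $D_{z_l}$ to the line of $z_l$. The first column becomes $(1,0,\dots,0)$, and expanding along it proves the claim. For $r=0$, the identity is the Schur case of Okounkov's $q$-integral representation \cite{Ok}.

Now take $e_j=j-1$, so that both determinants are Vandermonde determinants $\Delta$. For $r=0$ we see that $\sum_{v\prec w}v_1\cdots v_k\Delta(v)$ is a constant multiple of $\Delta(w)$. By downward induction from $m=n$, the total weight of the rows above $v$ is thus a constant multiple of $\Delta(v)$. Hence the rows form a Markov chain in which the probability of $v$ given $w$ is proportional to $v_1\cdots v_k\Delta(v)$. Let $\E_w$ denote the corresponding expectation. Since $\Delta(v,\mathbf z)=\Delta(v)\Delta(\mathbf z)\prod_l\Pi_m(z_l)$, dividing the cases $r=1,2$ of \eqref{eq:sum} by the case $r=0$ gives
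\begin{align}
\E_w\,\Pi_m(z)&=\frac{D_z\Pi_{m-1}(z)}{[k+1]},\label{eq:first}\\
\E_w\,(z_2-z_1)\Pi_m(z_1)\Pi_m(z_2)&=\frac{D_{z_1}D_{z_2}\big((z_2-z_1)\Pi_{m-1}(z_1)\Pi_{m-1}(z_2)\big)}{[k+1][k+2]}.\label{eq:second}
\end{align}
The first formula is a $q$-analog of a fact familiar in finite free probability \cite{MSS}: passing to a random corner of a matrix differentiates its characteristic polynomial on average.

\section{Scaling limit}
\label{sec:scaling}

Throughout, $\Cp$ is the open upper half-plane and $\Log$ the principal logarithm. The Stieltjes transform of a measure $\kappa$ is $\int\kappa(ds)/(z-s)$.

\subsection{The ratio of consecutive polynomials}
Fix $z\in\Cp$ and $Y<1$. The estimates of this subsection are uniform in $m\le nY$ and in the configuration. Consider
\[
R_m(z)=\frac{\Pi_m(z)}{\Pi_{m-1}(z)}=\sum_{i=0}^k\frac{c_i}{z-w_i},\qquad c_i=\frac{\Pi_m(w_i)}{\Pi_{m-1}'(w_i)}.
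\]
The $c_i$ add up to $1$, and they are nonnegative by interlacing. So $R_m$ and $\E_wR_m$ are Stieltjes transforms of probability measures on the segment with ends $1$ and $q^{a_n}$. In particular, their values at $z$ lie in a fixed compact convex subset of the open lower half-plane, on which $\Log$ is bounded and Lipschitz.

Since $[1]=\frac1n\Log\qq+O(n^{-2})$, we have
\begin{equation}\label{eq:B}
B(z):=\frac{\Pi_{m-1}(z/q)}{\Pi_{m-1}(z)}=\prod_{i=0}^k\Big(1-\frac{[1]\,z}{z-w_i}\Big)=\qq^{-\frac1n\sum_i\frac{z}{z-w_i}}+O(1/n).
\end{equation}
Divide \eqref{eq:first} by $\Pi_{m-1}(z)$, and divide \eqref{eq:second}, taken at $(z_1,z_2)=(z,\bar z)$, by $(\bar z-z)|\Pi_{m-1}(z)|^2$. The shifts $z_l\to z_l/q$ change $z_2-z_1$ by $O(1/n)$ only, and $[k+2]=[k+1]+O(1/n)$ stays away from $0$. Therefore
\begin{equation}\label{eq:moments}
\E_wR_m(z)=\frac{1-B(z)}{[k+1]\,z},\qquad \E_w|R_m(z)|^2=\left|\frac{1-B(z)}{[k+1]\,z}\right|^2+O(1/n).
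\end{equation}
The conditional variance of $R_m(z)$ is thus $O(1/n)$, whence
\begin{equation}\label{eq:conc}
\E\,\big|\Log R_m(z)-\Log\E_wR_m(z)\big|=O(n^{-1/2}).
\end{equation}
This is the only probabilistic estimate needed for (i) and (ii).

\subsection{Evolution equation}
By \eqref{eq:interlace}, $H_n$ is $1$-Lipschitz in each variable, and it is deterministic outside a fixed compact set. The laws of the $H_n$ are therefore tight for the uniform norm. Consider a subsequence converging in law to a possibly random $H$. By Skorokhod's representation we may assume that the convergence is almost sure. Put $\rho_Y(X)=-\partial_XH(X,Y)\in[0,1]$. Whenever $m/n\to Y$, the measure $\frac1n\sum_i\delta_{a_i^{(m)}/n}$ tends to $\rho_Y(X)\,dX$, which has mass $1-Y$. For $Y<1$ define
\begin{equation}\label{eq:defs}
\begin{aligned}
V_Y(z)&=\int\Log(z-\qq^X)\,\rho_Y(X)\,dX,&\qquad\varphi_Y(z)&=z\,V_Y'(z),\\
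\zeta_Y(z)&=\qq^{-\varphi_Y(z)},& G_Y(z)&=\frac{1-\zeta_Y(z)}{(1-\qq^{Y-1})\,z}.
\end{aligned}
\end{equation}
These functions are analytic in $z\in\Cp$ and jointly continuous, and $\zeta_0=x$. By \eqref{eq:B} and \eqref{eq:moments}, $\E_wR_m\to G_Y$ as $m/n\to Y$. Consequently \emph{$G_Y$ is the Stieltjes transform of a probability measure on $I$}. In particular $\im G_Y<0$ and $\zeta_Y\ne1$ on $\Cp$.

We have $\Log R_m(z)=\sum_i\Log(z-v_i)-\sum_i\Log(z-w_i)$, because both sides are analytic logarithms of $R_m$ on $\Cp$ and agree as $z\to\ii\infty$. Sum over $1\le m\le nY$, divide by $n$ and use \eqref{eq:conc}. Bounded convergence gives
\begin{equation}\label{eq:evol}
V_Y(z)=V_0(z)+\int_0^Y\Log G_y(z)\,dy.
\end{equation}
This holds almost surely for each $(Y,z)$, hence by continuity for all of them at once.

\subsection{Local densities}
\label{sec:densities}
We use two classical facts (see \cite{Ga}). First, an analytic function on $\Cp$ with bounded imaginary part has finite vertical limits at almost every real point. Second, for $f$ real, bounded and compactly supported, $\im\int f(s)\,ds/(s-z)\to\pi f(s_0)$ as $z\to s_0$ vertically, for almost every $s_0$. If $f$ is smooth near $s_0$, this holds at $s_0$ and the integral itself has a finite limit.

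With $\sigma$ the sign of $\Log\qq$, the change of variable $s=\qq^X$ gives
\begin{equation}\label{eq:exp}
\zeta_Y(z)=\qq^{Y-1}\exp\Big(\sigma\int_0^\infty\frac{\rho_Y(\log_\qq s)}{s-z}\,ds\Big),
\end{equation}
and the integral has imaginary part in $]0,\pi[$. Apply the above facts to this integral and to $\Log G_Y$. For each $Y$ and almost every $X$, the limit $\zeta=\zeta(X,Y):=\zeta_Y(\qq^X+\ii0)$ exists, differs from $0,1,\infty$, and satisfies $|\arg\zeta|=\pi p_N$.

Next take imaginary parts in \eqref{eq:evol} and let $z\to\qq^X$ vertically. By Fubini and bounded convergence, the limit passes under the integral for almost every $X$. If $\qq>1$, then $\im V_Y\to\pi H$ and $\arg G_Y\to-|\arg(1-\zeta)|$. If $\qq<1$, then $\im V_Y\to\pi(1-Y-H)$ and $\arg G_Y\to|\arg(1-\zeta)|-\pi$. In both cases we obtain, almost everywhere,
\begin{equation}\label{eq:angles}
\pi p_N=|\arg\zeta|,\qquad\pi p_W=|\arg(1-\zeta)|.
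\end{equation}
As in \cite{KO}, $\pi p_N$, $\pi p_W$ and $\pi p_\emptyset$ are thus the angles of the triangle with vertices $0,1,\zeta$. They are all positive if $\zeta$ is not real, and the point is frozen if $\zeta$ is real.

\section{Arctic curve}
\label{sec:arctic}

\subsection{Characteristics}
Applying $z\partial_z\partial_Y$ to \eqref{eq:evol} yields the Burgers equation
\[
\partial_Y(\varphi_Y+Y)=\Log\qq\;\frac{z\,\zeta_Y}{1-\zeta_Y}\;\partial_z\varphi_Y .
\]
Hence $\varphi_Y+Y$ is constant along the solution of $dz/dY=-\Log\qq\;z\,\zeta_Y(z)/(1-\zeta_Y(z))$ started at $t\in\Cp$. On this solution $\zeta_Y=\qq^Yx(t)$, so the differential equation integrates to
\begin{equation}\label{eq:char}
z_Y(t)=t\,\frac{1-\qq^Yx(t)}{1-x(t)}=\qq^Y\big(t-\theta(Y)F(t)\big),
\end{equation}
where
\[
\theta(Y)=\frac{1-\qq^{-Y}}{1-\qq^{-1}},\qquad F(t)=\frac{1}{G_0(t)}=\frac{(1-\qq^{-1})\,t}{1-x(t)}.
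\]
The solution continues as long as $Y<1$ and $z_Y(t)$ stays in $\Cp$. Note that $\theta$ increases from $0$ to $1$ on $[0,1]$, whether $\qq>1$ or $\qq<1$.

Maps of the form \eqref{eq:char} were analyzed by Biane \cite{Bi} in free probability, and we argue in the same way. The passage from $x$ to $G_0$ is a variant of the Markov--Krein correspondence, which appears for $q=1$ in \cite{BG}. Let $\kappa$ be the probability measure on $I$ with Stieltjes transform $G_0$. By Nevanlinna's representation \cite[Section 2]{Ma}, the reciprocal of such a transform has the form
\begin{equation}\label{eq:nev}
F(t)=t-c+\int\frac{\tau(ds)}{s-t},
\end{equation}
with $c$ real and $\tau$ a finite positive measure on $I$. If $\tau$ were zero, we would have $x(t)=\qq^{-1}(t-\qq c)/(t-c)$. By \eqref{eq:exp}, $\rho_0$ would then be the indicator of an interval, which is the discarded case. So
\[
M(t):=1+\int\frac{\tau(ds)}{|s-t|^2}>1,\qquad \im z_Y(t)=\qq^Y\big(1-\theta(Y)M(t)\big)\im t .
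\]
In particular, $z_Y(t)\in\Cp$ implies $z_y(t)\in\Cp$ for all $y\le Y$. We conclude that
\begin{equation}\label{eq:sub}
\varphi_Y(z_Y(t))=\varphi_0(t)-Y\qquad\text{on }\ \Omega_Y:=\{t\in\Cp:\ z_Y(t)\in\Cp\}.
\end{equation}

The set $z_Y(\Omega_Y)$ is open. It is nonempty since $z_Y(t)\sim\qq^Y(1-\theta(Y))\,t$ at infinity. It is also closed in $\Cp$: if $z_Y(t_j)\to z\in\Cp$, the $t_j$ are bounded and $\im t_j\ge\qq^{-Y}\im z_Y(t_j)$, so they accumulate in $\Cp$ at a preimage of $z$. Therefore $z_Y(\Omega_Y)=\Cp$, and \eqref{eq:sub} determines $\varphi_Y$, hence $\rho_Y$ and $H$, in terms of $\al$. All subsequential limits are thus equal and deterministic, which proves the convergence of $H_n$.

By \eqref{eq:char} and \eqref{eq:sub}, the preimage in $\Omega_Y$ of $z\in\Cp$ is
\begin{equation}\label{eq:inverse}
t=z\;\frac{1-\qq^{-Y}\zeta_Y(z)}{1-\zeta_Y(z)}.
\end{equation}

\subsection{The liquid region}
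The characteristic started at $t\in\Cp$ meets the real axis at a single time $Y\in\,]0,1[$, at a point $\qq^X$ given by
\begin{equation}\label{eq:Phi}
\theta(Y)=\frac1{M(t)},\qquad \qq^{X-Y}=t-\frac{F(t)}{M(t)}=\frac{\int s\,|t-s|^{-2}\kappa(ds)}{\int|t-s|^{-2}\kappa(ds)}\in I.
\end{equation}
The last equality follows from $M=\im F/\im t=|G_0|^{-2}\int|t-s|^{-2}\kappa(ds)$. It shows that $X$ is well defined and bounded. Write $\Phi(t)=(X,Y)$. Let us prove that \emph{$\Phi$ is a homeomorphism from $\Cp$ onto $\LL$}, in analogy with the parametrization of \cite{DM1} for $q=1$.

Let $(X,Y)=\Phi(t)$. By \eqref{eq:nev}, $\re F'(t)<M(t)$, so $z_Y'(t)\neq0$. By the implicit function theorem, the equation $z_y(\tilde t)=z$ has a solution $\tilde t\in\Cp$ near $t$ which depends smoothly on $(z,y)$ near $(\qq^X,Y)$. For $z\in\Cp$, \eqref{eq:sub} gives $\zeta_y(z)=\qq^yx(\tilde t)$. Let $z$ tend to the real axis. We find that $\zeta$ exists and is smooth near $(X,Y)$. It is not real, because $x$ takes no real value on $\Cp$ by \eqref{eq:exp}. Hence $(X,Y)\in\LL$ by \eqref{eq:angles}. Moreover \eqref{eq:inverse} expresses $t$ as a continuous function of $(X,Y)$.

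Conversely, suppose that $0<Y<1$ and that $\zeta(X,Y)$ exists, is finite and is not real. As $z\to\qq^X$ vertically, the preimage \eqref{eq:inverse} tends to the image of $\zeta(X,Y)$ under an invertible real M\"obius map. This limit $t$ is not real, so it lies in $\Cp$. It satisfies $z_Y(t)=\qq^X$, that is, $\Phi(t)=(X,Y)$. By Section~\ref{sec:densities}, this applies at every point of $\LL$, so $\LL=\Phi(\Cp)$. It also shows that $\zeta$ is real at almost every point outside $\LL$, so almost every such point is frozen.

It follows that \emph{the arctic curve is the set of limit points of $\Phi(t)$ as $t\in\Cp$ tends to some $t_0\in\R\cup\{\infty\}$.}

\subsection{Admissible values of the parameter}
Let $t_0$ be admissible. An interval $[s_1,s_2]$ of density $1$ contributes to \eqref{eq:exp} the rational factor $\big((s_2-z)/(s_1-z)\big)^{\sigma}$. So $x$ and $F$ are meromorphic near $t_0$ and real on the real axis.

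If $F$ is regular at $t_0\in\R$, then $\tau$ has no mass near $t_0$ and $M(t)\to F'(t_0)$. Thus $\Phi$ extends continuously to $t_0$, and its value there is characterized by
\begin{equation}\label{eq:double}
z_Y(t_0)=\qq^X,\qquad z_Y'(t_0)=0.
\end{equation}
Now $(1-x(t))(\qq^X-z_Y(t))=t\,x(t)\,\qq^Y+(1-x(t))\,\qq^X-t$. For $x(t_0)\ne1,\infty$, the conditions \eqref{eq:double} therefore read, at $t=t_0$,
\[
t\,x\,\qq^Y+(1-x)\,\qq^X=t,\qquad (t\,x'+x)\,\qq^Y-x'\,\qq^X=1 .
\]
With $\delta=t\,x'+x(1-x)$, elimination gives $\delta\,\qq^X=t^2x'$ and $\delta\,\qq^Y=t\,x'+1-x=\delta+(1-x)^2$. The second relation forces $\delta\ne0$, and we obtain \eqref{eq:arctic}.

The map $\Phi$ also extends continuously to the remaining admissible points. A pole of $F$ is an isolated atom of $\tau$, at which $M\to\infty$ and $F/M\to0$. As $t\to\infty$, $M\to1$ and the last expression in \eqref{eq:Phi} tends to the mean of $\kappa$. This proves (i).

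\subsection{Other values of the parameter}
Let $t_0$ be non-admissible, so that $t_0\in I$. Suppose that $t_j\to t_0$ and $\Phi(t_j)\to(X,Y)$ with $Y>0$. Then $M(t_j)$ is bounded, so $M(t_0)<\infty$ by Fatou's lemma, and \eqref{eq:nev} defines a real number $F(t_0)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\left|\frac{F(t)-F(t_0)}{t-t_0}\right|=\left|1+\int\frac{\tau(ds)}{(s-t)(s-t_0)}\right|\le\sqrt{M(t)M(t_0)} .
\end{equation}
Hence $F(t_j)\to F(t_0)$, and $\qq^{X-Y}=t_0-\theta(Y)F(t_0)$. Since $M(t_0+\ii\epsilon)\le M(t_0)$, \eqref{eq:CS} also gives $F(t_0+\ii\epsilon)=F(t_0)+O(\epsilon)$. Recall that $x=1-(1-\qq^{-1})\,t/F$. We see that $(X,Y)$ satisfies \eqref{eq:tangent} with $t=t_0$, and that at $t_0+\ii\epsilon$, as $\epsilon\to0$,
\begin{equation}\label{eq:tri}
x\text{ has a nonzero real limit,}\quad\text{or}\quad x=O(\epsilon),\quad\text{or}\quad1/x=O(\epsilon).
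\end{equation}

It remains to see that $t_0$ is not ordinary. If it were, the primitive of $s\mapsto\rho_0(\log_\qq s)$ would have right and left derivatives $d_+,d_-\in[0,1]$ at $t_0$, one of them in $]0,1[$. The integral $K$ appearing in \eqref{eq:exp}, for $Y=0$ and $z=t_0+\ii\epsilon$, would then satisfy
\[
\re K=\big(d_+-d_-+o(1)\big)\Log\frac1\epsilon,\qquad\im K\to\frac\pi2\,(d_++d_-).
\]
Indeed, these asymptotics are explicit for a step function with values $d_\pm$ near $t_0$. The difference with such a function has a primitive which is $o(|s-t_0|)$, so after integration by parts it contributes $o(\Log\frac1\epsilon)$ to $\re K$ and $o(1)$ to $\im K$. As $0<d_++d_-<2$ and $|d_+-d_-|<1$, all three alternatives in \eqref{eq:tri} would fail. So $t_0$ is exceptional, which proves (ii).

\section{Outermost paths}
\label{sec:outer}

We now prove (iii). A limit shape does not detect a single stray path, so we use an observable which does. This idea is borrowed from the treatment of extreme eigenvalues by spherical integrals \cite{GuH}. Complete symmetric polynomials are the multiplicative counterpart of those integrals \cite{MP}.

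Fix $t_*\in\R\setminus I$ and set $Y=Y(t_*)\in\,]0,1[$, $z_*=\qq^{X(t_*)}$ and $m=\lfloor nY\rfloor$. We speak of case $+$ if $t_*$ lies above $I$ and of case $-$ if it lies below. We must show that the largest (case $+$) or smallest (case $-$) entry of row $m$ tends to $z_*$ in probability. Asymptotic statements about random quantities in this section are meant in probability.

\subsection{The edge of the limiting density}
Let $J$ be the open half-line starting at $t_*$ and pointing away from $I$. For $t\in J$ and $y\le Y$ we have $M(t)<M(t_*)$, so $z_y'(t)=\qq^y(1-\theta(y)M(t))>0$. Thus $z_y(J)$ is a half-line, on which $\varphi_y$ has real boundary values by \eqref{eq:sub}. The limiting distribution of the entries at height $y$ therefore has no mass on $z_y(J)$, and \eqref{eq:sub} holds for $t\in J$.

Off the support of this distribution, $\varphi_y'(z)=-\int\qq^X(z-\qq^X)^{-2}\rho_y(X)\,dX<0$ for real $z$. Since $z_Y'(t_*)=0$ and $\varphi_0'(t_*)\ne0$, \eqref{eq:sub} shows that $\varphi_Y$ is not analytic at $z_*$. So $z_*$ belongs to the support at height $Y$, and row $m$ has entries within $o(1)$ of $z_*$.

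It remains to fix a positive $b\in z_Y(J)$ and to exclude entries beyond $b$, that is, $\ge b$ in case $+$ and $\le b$ in case $-$. Choose $t\in J$, $t\neq0$, with $z_Y(t)$ strictly between $z_*$ and $b$, and put
\[
z_y=z_y(t),\qquad\eta_y=\varphi_0(t)-y=\varphi_y(z_y),\qquad S_y(z)=\eta_y\Log z-\re V_y(z)\quad(z>0).
\]
Since $zS_y'(z)=\eta_y-\varphi_y(z)$ increases on $z_y(J)$ and vanishes at $z_y$, we have
\begin{equation}\label{eq:gap}
S_Y(b)>S_Y(z_Y).
\end{equation}
Moreover, the equation $\partial_y\re V_y=\Log|G_y|$ extends by continuity to real points off the support where $G_y\neq0$. Wherever $z_y>0$ it gives
\begin{equation}\label{eq:dS}
\frac{d}{dy}S_y(z_y)=-\Log|z_yG_y(z_y)|=\Log\left|\frac{1-\qq^{y-1}}{1-\qq^{-\eta_y}}\right| .
\end{equation}

\subsection{An upper bound}
For a row $v$ with $k$ entries and polynomial $\Pi$, let
\[
T_e(v)=\frac{A_{0,\dots,k-2,e}(v)}{\Delta(v)}=\sum_i\frac{v_i^e}{\Pi'(v_i)} .
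\]
By partial fractions, $z/\Pi(z)$ equals $\sum_{e\ge k-1}T_ez^{-e}$ for $z>\max v$, and $-\sum_{e\le-1}T_ez^{-e}$ for $0<z<\min v$. In terms of the complete symmetric polynomials $h_r$, this means
\begin{equation}\label{eq:Th}
T_e(v)=h_{e-k+1}(v)\quad(e\ge k-1),\qquad T_e(v)=(-1)^{k-1}\frac{h_{-e-1}(1/v)}{v_1\cdots v_k}\quad(e\le-1).
\end{equation}
The signs do not depend on $v$. Hence \eqref{eq:sum} with $r=0$ gives
\begin{equation}\label{eq:mart}
\E_w|T_e(v)|=\left|\frac{[k]}{[e+1]}\right|\,|T_{e+1}(w)|\qquad(e\ge k-1\ \text{ or }\ e\le-2).
\end{equation}
Let $p=\lfloor n\eta_0\rfloor$, and let $U_l$ be the value of $|T_{p-l}|$ on row $l$. Noting that $z_y=t\,(1-\qq^{-\eta_y})/(1-\qq^{-\eta_0})$, we choose an initial row $l_0=ny_0+O(1)$ as follows.
\begin{itemize}
\item If $t>0$, then $\eta_0>1$ in case $+$ and $\eta_0<0$ in case $-$. Take $l_0=y_0=0$. The terms of the relevant series above all have the same sign, so $U_0\le t^{p+1}/|\Pi_0(t)|=\exp(nS_0(z_0)+o(n))$.
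\item If $t<0$, then $\eta_0>0$, and $z_Y>0$ forces $\eta_0<Y$. Take $y_0=\eta_0$ and $l_0=p+1$. Then $U_{l_0}=1/|\Pi_{l_0}(0)|=\exp(-n\re V_{y_0}(0)+o(n))$. Since $\eta_y$ and $z_y$ have simple zeros at $y_0$, $-\re V_{y_0}(0)$ is the limit of $S_y(z_y)$ as $y\downarrow y_0$.
\end{itemize}
In both situations $z_y>0$ on $]y_0,Y]$, and \eqref{eq:mart} applies to every step from row $l_0$ to row $m$. So the expectation of $U_m/U_{l_0}$ is $\prod_{l=l_0+1}^m\big|[n+1-l]/[p+1-l]\big|$. The logarithm of this product, divided by $n$, is a Riemann sum for the integral of \eqref{eq:dS} over $[y_0,Y]$. The sum converges to the integral, as the only possible singularity is a monotone logarithmic one at $y_0$. Markov's inequality now gives
\begin{equation}\label{eq:upper}
\tfrac1n\Log U_m\le S_Y(z_Y)+o(1).
\end{equation}

\subsection{The effect of a stray entry}
Let $v$ be row $m$ and $e=p-m$. Let $r$ be the degree of the complete symmetric polynomial in \eqref{eq:Th}, namely $e-k+1$ in case $+$ and $-e-1$ in case $-$. In case $\pm$, put
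\[
\lambda_i=(v_i/b)^{\pm1},\qquad\mu_i=\min\big(\lambda_i,(z_*/b)^{\pm1}\big).
\]
The $\mu_i$ are less than $1$ and bounded away from it, and they have the same limiting distribution as the $\lambda_i$. The numbers $h_j(\mu)\prod_i(1-\mu_i)$, $j\ge0$, form a probability law with mean $\sum_i\mu_i/(1-\mu_i)$, and
\[
\frac1n\Big(r-\sum_i\frac{\mu_i}{1-\mu_i}\Big)\longrightarrow\pm\big(\eta_Y-\varphi_Y(b)\big)>0 .
\]
By Markov's inequality, this law gives $\{0,\dots,r\}$ a mass at least $\gamma$, for some constant $\gamma>0$, with probability tending to $1$.

Suppose that some entry lies beyond $b$, so that some $\lambda_i\ge1$. Then $h_r(\lambda)\ge h_j(\lambda)\ge h_j(\mu)$ for all $j\le r$, and therefore
\[
h_r(\lambda)\ge\frac{\gamma}{(r+1)\prod_i(1-\mu_i)} .
\]
By \eqref{eq:Th}, $U_m$ equals $b^rh_r(\lambda)$ in case $+$ and $b^{-r}h_r(\lambda)/(v_1\cdots v_k)$ in case $-$. In either case we get $\frac1n\Log U_m\ge S_Y(b)-o(1)$. By \eqref{eq:gap} and \eqref{eq:upper}, the probability of this tends to $0$. This proves (iii) and completes the proof of Theorem~\ref{thm:main}.

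\section{Examples}
\label{sec:examples}

\subsection{Piecewise linear distributions}
If $\al$ is piecewise linear, with or without jumps, then $N$ is piecewise linear and no value is exceptional. So \eqref{eq:arctic} gives the whole arctic curve above the axis in all the examples of \cite{DFG2}, including the hexagon. For instance, $\al(u)=2u$ gives
\[
x(t)=\frac1\qq\sqrt{\frac{t-\qq^2}{t-1}},\qquad G_0(t)=\frac1t+\frac{\qq+1}{2t^2}+O(t^{-3}).
\]
The mean of $\kappa$ is $(\qq+1)/2$. By \eqref{eq:Phi} at $t=\infty$, the curve touches $Y=1$ at $\qq^X=\qq(\qq+1)/2$, as found in \cite{DFG2}.

\subsection{A distribution with an exceptional value}
\label{sec:exceptional}
Take $\al(u)=u+u^2$ and $\qq>1$, so that $\rho_0(X)=(1+4X)^{-1/2}$ on $[0,2]$. The value $t=1$ is exceptional and all other points of $I$ are ordinary. Since $1-\rho_0(X)=O(X)$, \eqref{eq:exp} shows that $(1-t)\,x(t)$ has a positive finite limit as $t\uparrow1$. Hence $F(t)\sim C(t-1)$ with $0<C<\infty$, and the increasing function $M=F'$ on $]-\infty,1[$ tends to $C$. By \eqref{eq:Phi}, the left part of the curve ends at a point $X=Y=Y_1$ with $\theta(Y_1)=1/C$, strictly above the axis.

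The set of limit points of $\Phi$ at $t=1$ is a decreasing intersection of compact connected sets, so it is connected. It contains $(Y_1,Y_1)$. It meets the axis, because the nearby ordinary values only give points of the axis. Its part above the axis lies on $X=Y$ by \eqref{eq:tangent}. The arctic curve therefore contains the segment $0<X=Y\le Y_1$. On the other hand, the last expression in \eqref{eq:Phi} gives $X(t)>Y(t)$ for every admissible $t$. So this segment is not produced by \eqref{eq:arctic}. For $q=1$, such singular parts of the boundary are studied in \cite{DM2}.

\section{Conclusion and discussion}
\label{sec:conclusion}

The curves \eqref{eq:tangent} are the geodesics whose envelope is taken in \cite{DFG2}. In the present approach they appear as the characteristics $\qq^X=z_Y(t)$ with a real starting point $t$. The characteristics with a complex starting point land in the liquid region, and tangency is what remains of the two conditions $z_Y(t)=z_Y(\bar t)=\qq^X$ when $t$ and $\bar t$ merge. This explains why one formula describes every portion of the curve, although the tangent method reaches these portions through different families of paths.

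Along the portions created by gaps and fully filled intervals, our statement concerns densities, and we make no claim about individual paths. Note that $\al$ does not record $o(n)$ starting points placed inside a gap. We have not considered fluctuations either, for which we refer to \cite{GH} in the polygonal case.

\end{document}
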